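\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,enumerate}
\usepackage[utf8]{inputenc}

\newcommand{\NN}{\mathbb N}
\newcommand{\baire}{\NN^{\NN}}
\newcommand{\be}{\mathfrak b}
\newcommand{\co}{\mathfrak c}
\newcommand{\sub}{\subseteq}
\newcommand{\Kf}{K_{\rm fin}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[$C$-spaces and products with the irrationals]{On $C$-spaces, Hurewicz spaces and products with the irrationals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct in ZFC a separable metrizable space whose finite powers are Hurewicz $C$-spaces and whose product with the irrationals is strongly infinite-dimensional. This removes the additional axioms from theorems of E.~Pol and of Marciszewski, R.~Pol and Zakrzewski, and settles in ZFC a problem of Sakai and Scheepers.

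For Polish spaces the question is undecidable. We prove that the product of every Polish $C$-space with the irrationals is a $C$-space if and only if $\baire\cap L[a]$ is bounded for every real $a$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The class of $C$-spaces, introduced by Addis and Gresham \cite{AG}, lies between the countable-dimensional and the weakly infinite-dimensional spaces. By a theorem of Hattori and Yamada \cite{HY} and Rohm \cite{Ro}, it is closed under products with $\sigma$-compact $C$-spaces. The simplest factor to which this theorem does not apply is the space of irrationals $\baire$.

In 1986 E.~Pol \cite{EPo} constructed, under CH, a $C$-space whose product with $\baire$ is strongly infinite-dimensional. In her ZFC example the second factor is only a subspace of $\baire$. Recently Marciszewski, R.~Pol and Zakrzewski \cite[Theorem 5.4]{MPZ}, addressing Problem 6.6 of Sakai and Scheepers \cite{SS}, obtained under $\be=\co$ a $C$-space $E$, Hurewicz in all finite powers, such that $E\times\baire$ is not a $C$-space. To our knowledge, no $C$-space whose product with $\baire$ fails to be a $C$-space has been found in ZFC, even without the Hurewicz property.

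We give such an example, and we determine exactly when a Polish one exists.
\begin{itemize}
\item In ZFC there is a space $E$ such that every power $E^n$ is a Hurewicz $C$-space and $E\times\baire$ is strongly infinite-dimensional. Moreover, multiplication by $E$ preserves both the class of Hurewicz spaces and the class of Hurewicz $C$-spaces (cf.\ Theorem \ref{zfc}).

\item Among analytic factors, the theorem of Hattori, Yamada and Rohm is the best possible: an analytic space whose product with every $C$-space is a $C$-space must be $\sigma$-compact (cf.\ Corollary \ref{factors}).

\item The product of every Polish $C$-space with $\baire$ is a $C$-space if and only if $\baire\cap L[a]$ is bounded for every $a\in\baire$. The same is true for analytic $C$-spaces (cf.\ Theorem \ref{equiv}). Thus the statement holds if $\be>\aleph_1$ and fails if $V=L$. Whenever it fails, there is a Polish $C$-space whose product with $\baire$ is strongly infinite-dimensional (cf.\ Theorem \ref{polish}).
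\end{itemize}

Our examples keep the general scheme of \cite{EPo} and \cite{MPZ}, which goes back to Michael \cite{Mi} and R.~Pol \cite{RPo}: countably many finite-dimensional compacta are attached to a strongly infinite-dimensional subset of $\baire\times I^\NN$. In \cite{MPZ} this subset is the graph of a Hilgers function, obtained by a diagonalization of length $\co$. In Section \ref{sec-zfc} we replace it by a union of $\aleph_1$ closed sets defined from countable ordinals, and this is what makes additional axioms unnecessary.

The condition on $L[a]$ was linked by Debs and Saint Raymond \cite{DS1}, \cite{DS2} to another passage from compact sets to the whole space, namely to the question whether compact covering maps of Borel spaces onto Polish spaces are inductively perfect. Their work suggested Theorem \ref{equiv} and the use of games in its proof.

\section{Terminology and some auxiliary results}\label{notation}

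\subsection{Notation}

All spaces are separable and metrizable, $I=[0,1]$ and $\NN=\{0,1,\ldots\}$. The coordinates of $y\in I^\NN$ are denoted by $y_n$, and $A_x$ is the vertical section at $x$ of a set $A$ in a product. For $s\in\NN^{<\NN}$ we let $[s]=\{z\in\baire: s\sub z\}$. The closed subspace of $\baire$ consisting of the strictly increasing sequences is denoted by $P$. It is homeomorphic to $\baire$.

We write $f\leq g$ if $f(n)\leq g(n)$ for all $n$, and $f\leq^* g$ if this holds for all but finitely many $n$. Boundedness in $\baire$ refers to $\leq^*$, and $\be$ is the least cardinality of an unbounded set. Every $\sigma$-compact subset of $\baire$ is bounded, and so is the union of fewer than $\be$ bounded sets. A {\sl $\be$-scale} is an unbounded sequence $(f_\alpha)_{\alpha<\be}$ in $\baire$ with $f_\alpha\leq^* f_\beta$ for $\alpha<\beta$. Such sequences exist in ZFC.

We shall use the determinacy of games with $G_\delta$ payoff, the moves being taken from an arbitrary set, cf.\ \cite[Theorem 20.5]{Ke}. For constructibility and absoluteness we refer to \cite{Je}.

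\subsection{Partitions}\label{partitions}

A closed set $L\sub X$ is a {\sl partition} between disjoint closed sets $A$ and $B$ if $X\setminus L$ is the union of two disjoint open sets, one containing $A$ and the other $B$. A space is {\sl strongly infinite-dimensional} if it contains pairs $(A_n,B_n)$, $n\in\NN$, of disjoint closed sets such that $\bigcap_n L_n\neq\emptyset$ for every choice of partitions $L_n$ between $A_n$ and $B_n$. Otherwise it is {\sl weakly infinite-dimensional}. The latter property is inherited by closed subspaces.

Let $Z$ be a closed subspace of $I^\NN$ or of $P\times I^\NN$. An {\sl $n$-partition} in $Z$ is a partition between its subsets $\{y_n=0\}$ and $\{y_n=1\}$. The following two facts are special cases of \cite[Lemma 1.2.9]{En}.
\begin{enumerate}[(P1)]
\item If $M\sub Z$ is closed and $L'$ is an $n$-partition in $M$, then there is an $n$-partition $L$ in $Z$ with $L\cap M\sub L'$.
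\item The same conclusion holds for an arbitrary $M\sub Z$, if $L'$ is a partition in $M$ between $M\cap\{y_n\leq 1/3\}$ and $M\cap\{y_n\geq 2/3\}$.
\end{enumerate}

A compactum $Z\sub I^\NN$ is {\sl essential on} an infinite set $N\sub\NN$ if $\bigcap_{n\in N}L_n\neq\emptyset$ whenever each $L_n$ is an $n$-partition in $Z$. Such a compactum is non-empty. By the Brouwer theorem, $I^\NN$ is essential on $\NN$. The next lemma is standard, cf.\ \cite{RSW} for arguments of this type.

\begin{lemma}\label{essential}
Let a compactum $Z\sub I^\NN$ be essential on $N$.
\begin{enumerate}[(i)]
\item If $\emptyset\neq M\sub N$, the set $N\setminus M$ is infinite, and $L_n$ is an $n$-partition in $Z$ for each $n\in M$, then $\bigcap_{n\in M}L_n$ is essential on $N\setminus M$.
\item If $\theta$ maps $Z$ continuously into a zero-dimensional compactum $\Lambda$, then some fibre of $\theta$ is essential on $N$.
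\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows at once from (P1).

Suppose that (ii) fails. By (P1), for each $t\in\Lambda$ there are $n$-partitions in $Z$, $n\in N$, whose intersection misses $\theta^{-1}(t)$. By compactness, this intersection misses the preimage of a clopen neighbourhood of $t$. Hence $Z$ splits into finitely many clopen sets, none of which is essential on $N$. In each of them choose $n$-partitions, $n\in N$, with empty intersection. For each $n$, the union of the chosen $n$-partitions is an $n$-partition in $Z$, and these unions have empty intersection. This is a contradiction.
\end{proof}

By a {\sl cut} we mean a set $Z=\bigcap\{L_n: n\text{ odd}\}$, where $L_n$ is an $n$-partition in $P\times I^\NN$. By Lemma \ref{essential}(i), every section $Z_z$, $z\in P$, of a cut is essential on the set of even numbers.

\subsection{Hurewicz spaces}\label{hurewicz}

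A space $X$ is {\sl Hurewicz} if from any sequence of open covers of $X$ one can select finite subfamilies, one from each cover, so that every point is covered by all but finitely many of them. If $X$ lies in a compactum, this is equivalent to the requirement that every $G_\delta$-set containing $X$ contains a $\sigma$-compact superset of $X$, cf.\ \cite[Theorem 5.7]{JMSS}.

The Hurewicz property is preserved by closed subspaces, by products with compacta and by unions of fewer than $\be$ subspaces. Every continuous image of a Hurewicz space in $\baire$ is bounded, cf.\ \cite[Section 2.3]{MPZ}.

\subsection{$C$-spaces}\label{cspaces}

A space $X$ is a {\sl $C$-space} if for any open covers $\mathcal U_n$ of $X$, $n\in\NN$, there are disjoint open families $\mathcal V_n$ such that each member of $\mathcal V_n$ lies in a member of $\mathcal U_n$ and $\bigcup_n\mathcal V_n$ covers $X$. Zero-dimensional spaces and closed subspaces of $C$-spaces are $C$-spaces, and $C$-spaces are weakly infinite-dimensional, cf.\ \cite[Section 6.3]{En}. We shall need four more facts.
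\begin{enumerate}[(C1)]
\item A countable union of $C$-subspaces is a $C$-space. In particular, this applies to {\sl countable-dimensional} spaces, i.e., countable unions of zero-dimensional subspaces.
\item If $Y\sub X$ is a $C$-space and every closed subset of $X$ disjoint from $Y$ is a $C$-space, then $X$ is a $C$-space.
\item The product of a $\sigma$-compact $C$-space and a $C$-space is a $C$-space \cite{HY}, \cite{Ro}.
\item A Hurewicz subspace of a $C$-space is a $C$-space.
\end{enumerate}

To get (C1) and (C2), split the given sequence of covers into infinite subsequences, and recall that a disjoint open family in a subspace extends to a disjoint open family in the whole space.

The proof of (C4) is that of \cite[Proposition 5.2]{MPZ}. Let $X$ be a Hurewicz subspace of a $C$-space $Y\sub I^\NN$, and let $\mathcal U_n$ be covers of $X$ by sets open in $I^\NN$. There is a $\sigma$-compact $F$ with $X\sub F\sub\bigcap_n\bigcup\mathcal U_n$. Then $F\cap Y$ is a $C$-space by (C1), it contains $X$, and it is covered by each $\mathcal U_n$.

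\subsection{The compactum $K$}\label{compactum}

Both our examples lie in the compactum
$$K=(I\cup\{2\})^\NN,\qquad \varrho(x,x')=\max_n 2^{-n}|x(n)-x'(n)|,$$
which is a convenient variant of the space used in \cite[Example 2]{EPo} and \cite{MPZ}.

For $x\in K$ let $\supp x=\{n: x(n)\neq 2\}$. Let $z_0(x)<z_1(x)<\ldots$ enumerate $\supp x$, with $z_i(x)=\infty$ if $|\supp x|\leq i$. If $z_i(x)<\infty$, put $y_i(x)=x(z_i(x))\in I$. Let
$$K_i=\{x\in K:|\supp x|\leq i\},\qquad \Kf=\bigcup_i K_i.$$
The sets $K_i$ are compact, the function $y_i$ is continuous on $K\setminus K_i$, and the sets $\{x: z_i(x)>k\}$ are clopen. The set $\Kf$ is a countable union of finite-dimensional cubes, so it is $\sigma$-compact and countable-dimensional.

The map $x\mapsto((z_i(x))_i,(y_i(x))_i)$ is a homeomorphism of $K\setminus\Kf$ onto $P\times I^\NN$, and we identify these two spaces. For $x=(z,y)\in P\times I^\NN$, let $x^{[i]}\in K_i$ agree with $x$ on the coordinates below $z(i)$ and be equal to $2$ on the remaining ones. Then
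\begin{equation}\label{trunc}
y_d(x^{[i]})=y_d\ \text{ for } d<i,\qquad \varrho(x,x^{[i]})\leq 2^{1-z(i)}\leq 2^{1-i}.
\end{equation}

\begin{lemma}\label{criterion}
If $X\sub K$ intersects every cut, then $X\times\baire$ is strongly infinite-dimensional.
\end{lemma}

\begin{proof}
Let $G=X\setminus\Kf$. By (P2), the pairs $G\cap\{y_n\leq 1/3\}$, $G\cap\{y_n\geq 2/3\}$, with $n$ odd, witness that $G$ is strongly infinite-dimensional. The set of all $(x,z)\in X\times P$ such that $\supp x$ is the range of $z$ is closed in $X\times P$ and homeomorphic to $G$.
\end{proof}

\section{A Hurewicz $C$-space in ZFC whose product with the irrationals is strongly infinite-dimensional}\label{sec-zfc}

The following theorem was proved in \cite[Theorem 5.4]{MPZ}, in a slightly weaker form, under the assumption $\be=\co$. It solves Problem 6.6 in \cite{SS} in ZFC.

\begin{theorem}\label{zfc}
There is a space $E$, a union of $\aleph_1$ compacta, such that
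\begin{enumerate}[(i)]
\item $E\times\baire$ is strongly infinite-dimensional,
\item $E\times Y$ is Hurewicz for every Hurewicz space $Y$,
\item $E\times Y$ is a $C$-space for every Hurewicz $C$-space $Y$.
\end{enumerate}
In particular, $E^n$ is a Hurewicz $C$-space for $n=1,2,\ldots$
\end{theorem}

The key to the proof is the next lemma. Its point is that $\aleph_1$ functions suffice, whatever the values of $\be$ and $\co$. The game in its proof is an unfolded form of the domination game from \cite{GRSS}.

\begin{lemma}\label{clocks}
There are continuous functions $g_\alpha:P\to\baire$, $\alpha<\omega_1$, with the following property. For every closed $T\sub P\times\baire$ projecting onto $P$ there is $\alpha<\omega_1$ such that, for every $f\in\baire$, some $(z,p)\in T$ satisfies $z\geq f$ and $p\leq g_\alpha(z)$.
\end{lemma}

\begin{proof}
For $0<\xi<\omega_1$ fix ordinals $\xi[0]\leq\xi[1]\leq\ldots<\xi$ such that each $\eta<\xi$ satisfies $\eta\leq\xi[k]$ for some $k$. Put $0[k]=0$. Given $\alpha<\omega_1$, $z\in P$ and $n\in\NN$, define ordinals $c^n_m$, $m\geq n$, by
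\begin{equation}\label{clock}
c^n_n=\alpha,\qquad c^n_{m+1}=c^n_m[z(m)].
\end{equation}
This sequence strictly decreases until it reaches $0$. Let $g_\alpha(z)(n)$ be the least $m\geq n$ with $c^n_m=0$. Since $c^n_m$ depends only on $z|m$, the function $g_\alpha$ is continuous.

\smallskip

Given $T$, consider the following game. In round $m=0,1,\ldots$ Player 1 chooses $b(m)\in\NN$. Player 2 answers with $z(m)\geq b(m)$, greater than her previous values of $z$. In addition, she may write down the next term of a sequence $p(0),p(1),\ldots$, provided that this term is at most $m$. She wins if $p$ is infinite and $(z,p)\in T$. This is a $G_\delta$ condition, so the game is determined.

Player 1 has no winning strategy. Indeed, fix a strategy for him and define $z\in P$ recursively. Once $z|m$ is known, there are only finitely many positions of $m$ rounds which are consistent with the strategy and in which Player 2 has played $z|m$, because the terms of $p$ written so far are less than $m$. Let $z(m)$ exceed all the earlier values of $z$ and all the answers of the strategy to these positions. Now pick $p$ with $(z,p)\in T$. Player 2 defeats the strategy by playing $z$ and writing each term of $p$ sufficiently late.

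So we can fix a winning strategy for Player 2. Let $S_n$ be the tree of all finite sequences of moves of Player 1 after which this strategy has not yet written $p(n)$. Each $S_n$ is well-founded. Let $r_n:S_n\to\omega_1$ be its rank function, and let $\alpha<\omega_1$ exceed all values of all the functions $r_n$.

Given $f$, we choose the moves of Player 1 so that, in the notation of (\ref{clock}),
\begin{equation}\label{invariant}
r_n(b|m)<c^n_m\quad\text{whenever } n\leq m \text{ and } b|m\in S_n.
\end{equation}
For $n=m$ this holds by the choice of $\alpha$. Assuming (\ref{invariant}) for a given $m$, take $b(m)\geq f(m)$ so large that $r_n(b|m)\leq c^n_m[b(m)]$ for all $n\leq m$ with $b|m\in S_n$. Since $z(m)\geq b(m)$, for $n\leq m$ with $b|(m+1)\in S_n$ we get
$$r_n(b|(m+1))<r_n(b|m)\leq c^n_m[z(m)]=c^n_{m+1}.$$

This play produces $(z,p)\in T$ with $z\geq f$. If $p(n)$ is written in round $m$, then $n\leq m$ and $b|m\in S_n$. Hence $c^n_m>0$ by (\ref{invariant}), and $p(n)\leq m<g_\alpha(z)(n)$.
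\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
Fix a closed set $F\sub\baire$ and a continuous bijection $\varphi:F\to I^\NN$, cf.\ \cite[Theorem 7.9]{Ke}. For every $h\in\baire$, the set
$$D(h)=\varphi(\{p\in F: p\leq h\})$$
is compact and at most zero-dimensional. Let $(f_\alpha)_{\alpha<\be}$ be a $\be$-scale, and let the functions $g_\alpha$ be given by Lemma \ref{clocks}. For $\alpha<\omega_1$ put
\begin{equation}\label{Galpha}
G_\alpha=\{(z,y)\in P\times I^\NN: z\geq f_\alpha,\ y\in D(g_\alpha(z))\},
\end{equation}
and let
\begin{equation}\label{E}
E=\Kf\cup\bigcup_{\alpha<\omega_1}G_\alpha\sub K.
\end{equation}

The set $G_\alpha$ is closed in $P\times I^\NN$. Indeed, let $(z^k,\varphi(p^k))\to(z,y)$, where $p^k\in F$ and $p^k\leq g_\alpha(z^k)$. As $g_\alpha(z^k)\to g_\alpha(z)$, a subsequence of $(p^k)$ converges to some $p\in F$ with $p\leq g_\alpha(z)$, and $\varphi(p)=y$. Consequently, the closure $\overline{G_\alpha}$ in $K$ is contained in $G_\alpha\cup\Kf$, and $E$ is a union of $\aleph_1$ compacta.

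\smallskip

To prove (i), let $Z$ be a cut. The set $T=\{(z,p)\in P\times F:(z,\varphi(p))\in Z\}$ is closed in $P\times\baire$ and projects onto $P$. Take $\alpha$ from Lemma \ref{clocks}, and apply that lemma with $f=f_\alpha$. We obtain a point $(z,\varphi(p))\in Z\cap G_\alpha$. Thus $E$ intersects every cut, and Lemma \ref{criterion} gives (i).

\smallskip

For (ii) we adapt the argument of \cite[Lemma 5.6]{MPZ}, cf.\ also \cite{MTZ}. Let $Y\sub I^\NN$ be Hurewicz, and let $H$ be a $G_\delta$-set in $K\times I^\NN$ containing $E\times Y$. The projection of $(\Kf\times I^\NN)\setminus H$ to $I^\NN$ is $\sigma$-compact and misses $Y$. So there is a $\sigma$-compact $Y'\supseteq Y$ with $\Kf\times Y'\sub H$.

The projection $M$ of $(K\times Y')\setminus H$ to $K$ is then a $\sigma$-compact subset of $P\times I^\NN$. Hence there is $h\in\baire$ with $z\leq^*h$ for all $(z,y)\in M$. Choose $\beta<\be$ such that $J=\{i: f_\beta(i)>h(i)\}$ is infinite, and let
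$$L=\{x\in K: z_i(x)>h(i)\text{ for all but finitely many } i\in J\}.$$
This set is $\sigma$-compact and disjoint from $M$, so $L\times Y'\sub H$. It contains $\Kf$ and, by (\ref{Galpha}), every $G_\alpha$ with $\alpha\geq\beta$. Therefore
$$E\times Y\sub (L\times Y')\cup\bigcup\{\overline{G_\alpha}\times Y:\alpha<\min(\beta,\omega_1)\}.$$
The second summand is a union of fewer than $\be$ Hurewicz subsets of $H$. It is thus Hurewicz, and lies in a $\sigma$-compact subset of $H$. It follows that $E\times Y$ lies in a $\sigma$-compact subset of $H$, which proves (ii).

\smallskip

Finally, let $Y$ be a Hurewicz $C$-space. By (C3), $\Kf\times Y$ is a $C$-space. In view of (C2), it is enough to show that every closed $A\sub E\times Y$ disjoint from $\Kf\times Y$ is a $C$-space.

By (ii), $A$ is Hurewicz. Hence its projection to $P$ is contained in the $\sigma$-compact set $B=\{z\in P: z\leq^*h\}$ for some $h\in\baire$. Choose $\beta<\be$ with $f_\beta\not\leq^*h$. By (\ref{Galpha}), $A$ misses $G_\alpha\times Y$ for all $\alpha\geq\beta$. The sets $g_\alpha(B)$, $\alpha<\min(\beta,\omega_1)$, are $\sigma$-compact and there are fewer than $\be$ of them, so their union is bounded by some $h'\in\baire$. Consequently, $A\sub S\times Y$, where
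$$S=B\times\bigcup\{D(h''): h''\text{ is a finite modification of } h'\}.$$
The space $S$ is $\sigma$-compact and countable-dimensional, so $S\times Y$ is a $C$-space by (C3). By (C4), so is $A$.

The last assertion of the theorem follows from (ii) and (iii) by induction, starting with a one-point space $Y$.
\end{proof}

\begin{corollary}\label{factors}
Let $Y$ be an analytic space. Then $X\times Y$ is a $C$-space for every $C$-space $X$ if and only if $Y$ is a $\sigma$-compact $C$-space.
\end{corollary}

\begin{proof}
One implication is (C3). Conversely, $Y$ is a $C$-space, as we can take a point for $X$. If $Y$ is not $\sigma$-compact, then it contains a closed copy of $\baire$, by a theorem of Hurewicz \cite[Theorem 21.18]{Ke}. In that case $E\times Y$ is strongly infinite-dimensional.
\end{proof}

\section{Analytic $C$-spaces and constructible reals}\label{sec-analytic}

It is natural to ask whether a $C$-space with a strongly infinite-dimensional product with $\baire$ can be Polish, or at least analytic. The answer is given by the following theorem.

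\begin{theorem}\label{equiv}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item For every $a\in\baire$, the set $\baire\cap L[a]$ is bounded.
\item $X\times Y$ is a $C$-space for every analytic $C$-space $X$ and every countable-dimensional Polish space $Y$.
\item $X\times\baire$ is a $C$-space for every Polish $C$-space $X$.
\item $X\times\baire$ is weakly infinite-dimensional for every Polish $C$-space $X$.
\end{enumerate}
\end{theorem}

Since $|\baire\cap L[a]|\leq\aleph_1$, statement (i) follows from $\be>\aleph_1$. It fails if $V=L$. Hence all four statements are independent of ZFC. In (ii) one cannot allow $Y$ to be an arbitrary Polish $C$-space, since van Mill and R.~Pol \cite{vMP} constructed in ZFC a Polish $C$-space with a strongly infinite-dimensional square.

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear, and (iv)$\Rightarrow$(i) is Theorem \ref{polish} below. In the proof of the remaining implication, ordinal moves are used as in Martin's proof of analytic determinacy \cite{Ma}, cf.\ also \cite{DS2}.

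\begin{proof}[Proof of {\rm(i)$\Rightarrow$(ii)}]
A countable-dimensional Polish space is a countable union of zero-dimensional $G_\delta$-sets, and each of these embeds in $\baire$ as a closed set. By (C1), we may thus assume that $Y=\baire$.

Let $X=\psi(\baire)\sub I^\NN$ be a $C$-space, where $\psi$ is continuous. For each $n$, let $\{U_{n,k}:k\in\NN\}$ be a family of open subsets of $I^\NN\times\baire$ covering $X\times\baire$. We have to find open sets $V_{n,k}\sub U_{n,k}$ which together cover $X\times\baire$ and satisfy $V_{n,k}\cap V_{n,k'}=\emptyset$ for $k\neq k'$.

Let $B_0,B_1,\ldots$ be a base of $I^\NN$. Enumerate $\NN^{<\NN}$ as $p_0=\emptyset,p_1,\ldots$, so that each sequence appears after its proper initial segments. For $i>0$, let $p_{i^-}$ be $p_i$ with the last term removed. Fix $a\in\baire$ coding the three relations
$$B_j\times[s]\sub U_{n,k},\qquad B_j\cap B_{j'}=\emptyset,\qquad \psi([p_i])\sub B_j,$$
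and let $\kappa=\omega_1$, computed in $V$.

\smallskip

Consider the following game. In round $m$, Player 1 chooses $z(m)\in\NN$, and Player 2 either passes or {\sl acts}. Her $i$-th action, $i=0,1,\ldots$, is of one of two kinds:
\begin{enumerate}[(R1)]
\item an ordinal $\xi_i<\kappa$; if $i>0$, then her action number $i^-$ must have been an ordinal $\xi_{i^-}>\xi_i$;
\item a triple $(n,k,j)$ such that $\psi([p_i])\sub B_j$ and $B_j\times[z|(m+1)]\sub U_{n,k}$, where $m$ is the current round, and such that $B_j\cap B_{j'}=\emptyset$ for every earlier action $(n,k',j')$ with $k'\neq k$.
\end{enumerate}
Player 2 wins if she acts infinitely often.

The tree of legal positions belongs to $L[a]$ and the payoff is $G_\delta$, so the game is determined in $L[a]$. A strategy which is winning in $L[a]$ is also winning in $V$, by the absoluteness of well-foundedness. Indeed, a strategy of Player 1 is winning exactly when there is no infinite chain of positions consistent with it and ending with an action. A strategy of Player 2 is winning exactly when, for each $i$, there is no infinite chain of positions consistent with it and containing at most $i$ actions.

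We shall check that
\begin{equation}\label{nowin}
\text{no strategy $\sigma\in L[a]$ of Player 1 is winning in $V$.}
\end{equation}

Let $q$ be a position consistent with $\sigma$ and consisting of complete rounds. Denote by $z_q\in\baire\cap L[a]$ the sequence produced by $\sigma$ if Player 2 always passes after $q$. By (i), there is $d\in\baire$ bounding $\baire\cap L[a]$. Changing finitely many values of $d$, we may assume that $z_\emptyset\leq d$.

The set $M=\{z\in\baire: z\leq d\}$ is compact, so $X\times M$ is a $C$-space by (C3). Hence there are sets $W_{n,k}\sub U_{n,k}$, open in $I^\NN\times M$, which together cover $X\times M$ and satisfy $W_{n,k}\cap W_{n,k'}=\emptyset$ for $k\neq k'$. Call a triple $(n,k,j)$ {\sl good for} $(i,s)$ if
$$\psi([p_i])\sub B_j,\qquad B_j\times[s]\sub U_{n,k},\qquad B_j\times([s]\cap M)\sub W_{n,k}.$$
Call $p_i$ {\sl finished} if every $z\in M$ has an initial segment $s$ such that some triple is good for $(i,s)$.

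Extensions of finished sequences are finished. Moreover, every $\pi\in\baire$ has a finished initial segment. To see this, cover the compactum $\{\psi(\pi)\}\times M$ by finitely many sets $B_j\times[s]$ with $\psi(\pi)\in B_j$, each satisfying the last two inclusions above for some $n,k$, and use the continuity of $\psi$. Thus the unfinished sequences form a well-founded tree. Let $r$ be its rank function. Its values are less than $\kappa$.

Player 2 will play against $\sigma$ as follows. If $p_i$ is unfinished, her $i$-th action will be $r(p_i)$. Otherwise it will be a triple good for $(i,s)$, where $s$ is an initial segment of the sequence played by Player 1 up to that moment. She will also ensure that $z_q\in M$ for the position $q$ reached after each action.

Suppose that $i$ actions have been made in this way, leading to $q$ (for $i=0$, $q=\emptyset$). If $p_i$ is unfinished, let $e=r(p_i)$. If $p_i$ is finished, use $z_q\in M$ to find $s\sub z_q$ and a triple $e=(n,k,j)$ good for $(i,s)$. Let $q_l$ be the position obtained from $q$ when Player 2 passes until round $l$ and plays $e$ in that round.

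This is legal for all $l$ from some $l_0$ on. Only the disjointness in (R2) needs a comment. An earlier action $(n,k',j')$ with $k'\neq k$ was good for some $(i',s')$ with $s'\sub z_q$. Thus $B_j\times\{z_q\}\sub W_{n,k}$ and $B_{j'}\times\{z_q\}\sub W_{n,k'}$, which gives $B_j\cap B_{j'}=\emptyset$.

The sequence $(z_{q_l})_{l\geq l_0}$ is defined from $\sigma$, $q$ and $e$, so it belongs to $L[a]$. The same is true of the function
$$g(m)=\max\bigl(\{0\}\cup\{z_{q_l}(m): l_0\leq l<m\}\bigr).$$
Choose $l\geq l_0$ such that $g(m)\leq d(m)$ for all $m>l$. Then $z_{q_l}(m)=z_q(m)\leq d(m)$ for $m\leq l$, and $z_{q_l}(m)\leq g(m)\leq d(m)$ for $m>l$. Hence $z_{q_l}\in M$, and Player 2 moves to $q_l$. In this way she acts infinitely often, which proves (\ref{nowin}).

\smallskip

It follows that Player 2 has a winning strategy $\tau$. Let $V_{n,k}$ be the union of all sets $B_j\times[s]$ such that $\tau$ answers the moves $s$ of Player 1 with the action $(n,k,j)$ in the last of these rounds. By (R2), $V_{n,k}\sub U_{n,k}$ and $V_{n,k}\cap V_{n,k'}=\emptyset$ for $k\neq k'$.

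Finally, let $\pi,z\in\baire$, and let Player 1 play $z$ against $\tau$. Then Player 2 acts infinitely often. By (R1), the actions corresponding to the initial segments of $\pi$ cannot all be ordinals. So for some $p_i\sub\pi$ the $i$-th action is a triple $(n,k,j)$, and $(\psi(\pi),z)\in V_{n,k}$. Thus the sets $V_{n,k}$ cover $X\times\baire$.
\end{proof}

\section{A Polish $C$-space whose product with the irrationals is strongly infinite-dimensional}\label{sec-polish}

The following result completes the proof of Theorem \ref{equiv}.

\begin{theorem}\label{polish}
Assume that $\baire\cap L[a]$ is unbounded for some $a\in\baire$. Then there is a Polish $C$-space $X$ such that $X\times\baire$ is strongly infinite-dimensional.
\end{theorem}

Let us describe the idea. The space $X$ will consist of a $G_\delta$-set $G\sub P\times I^\NN$ and a part of $\Kf$. A point $t$ of a Cantor set will determine a dense family of hyperplanes in $I^\NN$. A point of $G$ may lie on one of these hyperplanes only if one of its coordinates certifies either that $t$ is outside a certain coanalytic set, or that the point is close to $X\setminus G$, as measured by $t$. As a result, closed subsets of $X$ contained in $G$ miss whole families of hyperplanes, and so are zero-dimensional. On the other hand, over a dominating real a certificate is always available, and this will show that $G$ intersects every cut.

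\begin{proof}[Proof of Theorem \ref{polish}]
Let $\Lambda=(\NN\cup\{\infty\})^\NN\times 2^\NN$, a copy of the Cantor set. For $t=(h,w)\in\Lambda$ we write $h_t=h$. The statement
\begin{equation}\label{Phi}
h\in\baire\text{ and, for some } f\in\baire\cap L[a],\ h(i)\leq f(i)\text{ infinitely often}
\end{equation}
is $\Sigma^1_2(a)$. Write it in the normal form, and identify $\baire$ with the irrationals in $(0,1)$. We obtain a $G_\delta$-set $W\sub\Lambda\times(0,1)$, coded in $L[a]$, such that (\ref{Phi}) is equivalent to the existence of $w\in 2^\NN$ with $W_{(h,w)}=\emptyset$. This equivalence holds in $V$ and in all its generic extensions.

Call $t\in\Lambda$ {\sl admissible} if $W_t=\emptyset$. By our assumption, in $V$,
\begin{equation}\label{allh}
\text{every } h\in\baire \text{ is equal to } h_t \text{ for some admissible } t.
\end{equation}

Let $(n_j,J_j)$, $j\in\NN$, list all pairs consisting of a natural number and a non-empty open interval in $I$ with rational endpoints. Fix embeddings $c_j:\Lambda\to J_j$. For every $t\in\Lambda$, the set
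\begin{equation}\label{zerodim}
\{(z,y)\in P\times I^\NN: y_{n_j}\neq c_j(t)\text{ for all } j\}
\end{equation}
is zero-dimensional, as each coordinate $y_n$ omits a dense subset of $I$. Let
$$Y_j=\{(z,y)\in P\times I^\NN: y_{n_j}\in c_j(\Lambda)\},$$
and put $t_j(x)=c_j^{-1}(y_{n_j})$ for $x=(z,y)\in Y_j$. For $x\in P\times I^\NN$, define $\sigma_j(x)\in\{0,1\}^j$ by letting $\sigma_j(x)(l)=1$ if and only if $x\in Y_l$.

Choose infinite sets $N_\tau\sub\NN$ and numbers $d_\tau$, for $\tau\in\{0,1\}^{<\NN}$, so that $N_\emptyset$ is the set of even numbers and $N_\tau$ is the disjoint union of $N_{\tau0}$, $N_{\tau1}$ and $\{d_\tau\}$. Let $e_j=j+\max\{d_\tau:|\tau|\leq j\}$.

\medskip

{\bf (A) The set $G$.} We define recursively compacta $S_j\sub K$, $G_\delta$-sets $O_j\sub P\times I^\NN$, and compacta $R_{j,k}$ with $K\setminus O_j=\bigcup_kR_{j,k}$. At stage $j$, put
$$S_j=K_{e_j}\cup\bigcup\{R_{l,k}: l<j,\ k\leq j\}.$$
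Let $O_j$ consist of all $x=(z,y)\in P\times I^\NN$ such that either $x\notin Y_j$, or $x\in Y_j$ and, for $t=t_j(x)$ and $d=d_{\sigma_j(x)}$, at least one of the following holds:
\begin{enumerate}[(O1)]
\item $(t,y_d)\in W$;
\item for some integer $i>d$ we have $y_d=1/i$, $\varrho(x,S_j)\geq 2/i$ and $z(i)>h_t(i)$.
\end{enumerate}

Let us verify that $O_j$ is a $G_\delta$-set. For a fixed $d$, condition (O1) defines a $G_\delta$-subset of $Y_j$, and (O2) defines a closed subset of $\{x\in Y_j:y_d>0\}$. For a fixed $\tau\in\{0,1\}^j$, the set $\{x\in Y_j:\sigma_j(x)=\tau\}$ is $F_\sigma$. Hence the complement of $O_j$ in $P\times I^\NN$ is $F_\sigma$. Since $P\times I^\NN$ is $G_\delta$ in $K$, the compacta $R_{j,k}$ can be chosen.

The sets $S_j$ increase with $j$, and
\begin{equation}\label{Sj}
S_j\cap(P\times I^\NN)\cap\bigcap_{l<j}O_l=\emptyset.
\end{equation}
We put
$$G=\bigcap_jO_j=K\setminus\bigcup_jS_j.$$

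\medskip

{\bf (B) The space $X$.} For $\tau\in\{0,1\}^j$, the function $y_{d_\tau}$ is defined and continuous on $K\setminus S_j$, because $K_{d_\tau}\sub S_j$. Therefore, for $i\geq1$, the set
$$Q_{j,i}=\{x\in K_i:\varrho(x,S_j)\geq 1/i\text{ and } y_{d_\tau}(x)=1/i\text{ for some }\tau\in\{0,1\}^j\}$$
is compact. It is empty if $j\geq i$, since then $K_i\sub S_j$. Let
$$Q_j=\bigcup_{i\geq1}Q_{j,i},\qquad X=G\cup\bigcup_jQ_j.$$

The part of $Q_j$ arising from a fixed $\tau$ is closed in the open set $\{x\in K\setminus S_j:y_{d_\tau}(x)>0\}$. Thus $Q_j$ is a finite union of locally closed sets, hence a $G_\delta$-set in $K$. As $Q_l\cap S_j=\emptyset$ for $l\geq j$, we have
$$K\setminus X=\bigcup_j\Bigl(S_j\setminus\bigcup_{l<j}Q_l\Bigr).$$
This is an $F_\sigma$-set, so $X$ is Polish.

\medskip

{\bf (C) $X$ is a $C$-space.} The set $X\setminus G\sub\Kf$ is countable-dimensional. By (C2), it suffices to show that every non-empty $A\sub G$ which is closed in $X$ is zero-dimensional.

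For each $i\geq1$, the set $\bigcup_jQ_{j,i}$ is a compact subset of $X$ disjoint from $A$. Hence there is $h\in\baire$ such that
\begin{equation}\label{far}
\varrho(x,x')>2^{-h(i)}\quad\text{for all } i\geq 1,\ x\in A \text{ and } x'\in\bigcup_jQ_{j,i}.
\end{equation}
By (\ref{allh}), $h=h_t$ for an admissible $t$. We claim that $A$ is contained in the set (\ref{zerodim}).

Suppose, on the contrary, that $x=(z,y)\in A$ and $y_{n_j}=c_j(t)$ for some $j$. Then $x\in Y_j\cap O_j$ and $t_j(x)=t$. Since $t$ is admissible, (O1) fails, so (O2) holds for some $i>d=d_{\sigma_j(x)}$. By (\ref{trunc}),
$$y_d(x^{[i]})=1/i,\qquad \varrho(x^{[i]},S_j)\geq 2/i-2^{1-i}\geq 1/i.$$
Thus $x^{[i]}\in Q_{j,i}$. But $z(i)>h(i)$, so $\varrho(x,x^{[i]})\leq 2^{1-z(i)}\leq2^{-h(i)}$, contrary to (\ref{far}).

\medskip

{\bf (D) $G$ intersects every cut.} By Lemma \ref{criterion}, this will finish the proof.

Let $Z=\bigcap\{L_n:n\text{ odd}\}$ be a cut. Fix Borel codes for the sets $S_j$ and $O_j$, for the maps $c_j$, and for the open sets witnessing that the $L_n$ are partitions. The assertion $Z\cap\bigcap_jO_j\neq\emptyset$ is $\Sigma^1_1$ in these codes. By Mostowski's absoluteness theorem, it is enough to verify it in some generic extension of $V$.

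We pass to an extension containing $z\in P$ which eventually dominates all elements of $\baire\cap V$, for instance to a Hechler extension, and we reinterpret all Borel sets by means of their codes. The description of $O_j$ in (A), formula (\ref{Sj}), and the facts that the $c_j$ are embeddings and the $L_n$ are partitions are $\Pi^1_1$ statements. They therefore remain true. Admissibility is now understood in the extension. If $t$ is admissible, then $h_t$ satisfies (\ref{Phi}), and since $L[a]\sub V$, we get
\begin{equation}\label{dominating}
z(i)>h_t(i)\ \text{ for infinitely many } i.
\end{equation}

We shall construct compacta $Z_0\supseteq Z_1\supseteq\ldots$ in $I^\NN$ and sequences $\tau_j\in\{0,1\}^j$ such that
\begin{gather}
Z_j\text{ is essential on } N_{\tau_j},\label{ind1}\\
\sigma_j(x)=\tau_j\ \text{ and }\ x\in O_l,\quad\text{for all } x\in\{z\}\times Z_j \text{ and } l<j.\label{ind2}
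\end{gather}
We start with the section $Z_0=Z_z$, which is essential on $N_\emptyset$, cf.\ subsection \ref{partitions}. Given $Z_j$ and $\tau=\tau_j$, let
$$N=N_{\tau1}\cup\{d_\tau\},\qquad H=\{y\in Z_j:y_{n_j}\in c_j(\Lambda)\}.$$

\smallskip

{\bf Case 1:} $H$ is not essential on $N$.

By (P1), there are $n$-partitions in $Z_j$, $n\in N$, whose intersection $Z_{j+1}$ misses $H$. By Lemma \ref{essential}(i), $Z_{j+1}$ is essential on $N_\tau\setminus N=N_{\tau0}$. The set $\{z\}\times Z_{j+1}$ misses $Y_j$, so it lies in $O_j$. We put $\tau_{j+1}=\tau0$.

\smallskip

{\bf Case 2:} $H$ is essential on $N$.

By Lemma \ref{essential}(ii), there is $t\in\Lambda$ such that $H'=\{y\in Z_j:y_{n_j}=c_j(t)\}$ is essential on $N$. We choose a number $u\in(0,1)$ as follows. If $t$ is not admissible, take $u$ with $(t,u)\in W$. If $t$ is admissible, note that the compacta $\{z\}\times Z_j$ and $S_j$ are disjoint, by (\ref{Sj}) and (\ref{ind2}). So, by (\ref{dominating}), there is $i>d_\tau+1$ with
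$$\varrho(\{z\}\times Z_j,S_j)\geq 2/i\quad\text{and}\quad z(i)>h_t(i),$$
and we take $u=1/i$.

The set $Z_{j+1}=\{y\in H':y_{d_\tau}=u\}$ is a $d_\tau$-partition in $H'$, hence it is essential on $N_{\tau1}$. Every $x\in\{z\}\times Z_{j+1}$ belongs to $Y_j$ and has $t_j(x)=t$ and $\sigma_j(x)=\tau$. By the choice of $u$, it satisfies (O1) or (O2), so $x\in O_j$. We put $\tau_{j+1}=\tau1$.

\smallskip

In both cases (\ref{ind1}) and (\ref{ind2}) hold for $j+1$. The compacta $Z_j$ are non-empty by (\ref{ind1}), so there is $y\in\bigcap_jZ_j$. By (\ref{ind2}), $(z,y)\in Z\cap\bigcap_jO_j$, as required.
\end{proof}

\end{document}
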